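\documentclass[oneside,reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Blow-up criteria with vacuum]{Blow-up criteria in terms of the divergence of the velocity for the compressible Navier--Stokes equations with vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove blow-up criteria for classical and strong solutions of the 3-D barotropic compressible Navier--Stokes equations with vacuum. For all physical viscosities, a solution continues as long as $\dv u$ is bounded in $L^1_tL^\infty_x$ and the deformation tensor obeys the same bound in an arbitrarily thin layer $\{0<\rho<\delta\}$. The condition in the layer can be dropped if the vacuum lies only at infinity and $\log\rho_0$ is Lipschitz, or if the time exponent of $\dv u$ is raised to an explicit number less than $2$. We also extend the criterion in terms of the supremum of the density from $\lambda<29\mu/3$ to $\lambda<23.88\,\mu$.
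\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a bounded smooth domain in $\R^3$, or $\R^3$ itself. The density $\rho$ and the velocity $u$ of a viscous barotropic gas in $\Omega$ satisfy
\begin{equation}\label{NS}
\left\{\begin{aligned}
&\rho_t+\dv(\rho u)=0,\\
&(\rho u)_t+\dv(\rho u\otimes u)-Lu+\nabla P=0,
\end{aligned}\right.
\qquad Lu=\mu\Delta u+(\lambda+\mu)\nabla\dv u,
\end{equation}
with $u=0$ on $\partial\Omega$ or at infinity. Here $P=a\rho^\gamma$ with $a>0$, $\gamma>1$, and the viscosities obey the physical condition
\begin{equation}\label{phys}
\mu>0,\qquad 3\lambda+2\mu\ge0.
\end{equation}
We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$, $\D(u)=\frac12(\nabla u+\nabla u^T)$, and
\[
D^{k,r}=\{f\in L^1_{loc}:\nabla^kf\in L^r\},\quad D^k=D^{k,2},\quad
D^1_0=\{f\in L^6\cap D^1:f|_{\partial\Omega}=0\}.
\]

Global solutions are known to exist in the weak sense \cite{Lions,FNP} and near a non-vacuum equilibrium \cite{MN}, while smooth solutions can break down \cite{Xin,MRRS}. The local theory with vacuum is due to Cho, Choe and Kim \cite{CCK}. Suppose that, for some $r_0\in(3,6]$ and $g\in L^2$,
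\begin{equation}\label{data}
0\le\rho_0\in L^1\cap H^1\cap W^{1,r_0},\quad u_0\in D^1_0\cap D^2,\quad
-Lu_0+\nabla P(\rho_0)=\rho_0^{1/2}g.
\end{equation}
Then there is a unique \emph{strong solution} on a maximal interval $[0,T^*)$. For $T<T^*$ it satisfies
\begin{equation}\label{reg}
\begin{aligned}
&\rho\in C([0,T];H^1\cap W^{1,r_0}),\quad u\in C([0,T];D^1_0\cap D^2)\cap L^2(0,T;D^{2,r_0}),\\
&u_t\in L^2(0,T;D^1_0),\quad \sqrt\rho\,u_t\in L^\infty(0,T;L^2),
\end{aligned}
\end{equation}
and $T^*<\infty$ implies
\begin{equation}\label{CCK}
\limsup_{t\to T^*}\big(\|\rho\|_{H^1\cap W^{1,r_0}}+\|\nabla u\|_2\big)=\infty.
\end{equation}
Suppose in addition that
\begin{equation}\label{data2}
\rho_0,\,P(\rho_0)\in H^3,\quad u_0\in D^3,\quad -Lu_0+\nabla P(\rho_0)=\rho_0g_1\ \text{ with }g_1\in D^1_0.
\end{equation}
Then the solution is \emph{classical} for some time \cite{CK}, with $\rho,P\in C([0,T];H^3)$ and $u\in C([0,T];D^3)\cap L^2(0,T;D^4)$. For classical solutions we take $r_0=6$, and $T^*$ denotes the maximal time of existence in this class.

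Huang and Xin \cite{HX} proved an analogue of the Beale--Kato--Majda criterion \cite{BKM} for classical solutions: if $\lambda<7\mu$ and $T^*<\infty$, then
\begin{equation}\label{HX}
\int_0^{T^*}\|\nabla u\|_\infty\,dt=\infty.
\end{equation}
Huang, Li and Xin \cite{HLX1} removed the restriction on the viscosities and replaced \eqref{HX} by
\begin{equation}\label{HLX}
\int_0^{T^*}\|\D(u)\|_\infty\,dt=\infty.
\end{equation}
The sharper criterion
\begin{equation}\label{div}
\int_0^{T^*}\|\dv u\|_\infty\,dt=\infty
\end{equation}
is known in two situations. The first is $\inf\rho_0>0$ \cite{HLX2}. The second is that $\lambda/\mu$ is not too large, and then one even has
\begin{equation}\label{dens}
\limsup_{t\to T^*}\|\rho\|_\infty=\infty.
\end{equation}
This was shown for $\lambda<7\mu$ by Sun, Wang and Zhang \cite{SWZ} and by Huang, Li and Xin \cite{HLX2}. For the Cauchy problem, Wen and Zhu \cite{WZ} reached $\lambda<29\mu/3$, with a Lebesgue norm of high order in place of the supremum.

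With vacuum and arbitrary viscosities, a bound on $\dv u$ in $L^1_tL^\infty_x$ has so far been supplemented by a Serrin condition, throughout $\Omega$, on the velocity \cite{HLX2} or on the vorticity \cite{XZ}. The same alternatives as in \cite{HLX2} appear in the recent work \cite{LYZ} on a two-phase model. On the torus, Choe and Yang \cite{CY} treated arbitrary viscosities by assuming $\dv u\in L^\infty_tL^3_x$ and $\rho\in L^\infty_tL^\beta_x$ with $\beta$ large.

Our main result says that the shear has to be controlled only next to the vacuum. In the three theorems below, \eqref{phys} and \eqref{data} hold, and $(\rho,u)$ is the strong solution or, under \eqref{data2}, the classical one.

\begin{theorem}\label{T1}
Let $\nabla\rho_0\in L^\infty$, which is automatic for classical solutions. If $T^*<\infty$, then for every $\delta>0$
\begin{equation}\label{main}
\int_0^{T^*}\Big(\|\dv u\|_{L^\infty(\Omega)}+\|\D(u)\|_{L^\infty(\{0<\rho(\cdot,t)<\delta\})}\Big)dt=\infty.
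\end{equation}
\end{theorem}

For the Cauchy problem with vacuum only at infinity, the second term can be removed under a mild condition on the decay of the density.

\begin{theorem}\label{T2}
Let $\Omega=\R^3$, $\rho_0>0$ and $\nabla\log\rho_0\in L^\infty$. If $T^*<\infty$, then \eqref{div} holds.
\end{theorem}

For general data, put
\begin{equation}\label{tau}
k=\frac{\lambda+\mu}{\mu}\ge\frac13,\qquad
\tau_*=\frac{2k}{k+2+\sqrt{k^2+2k+2}}\in(0,1),
\end{equation}
and call $q\in(2,3]$ \emph{admissible} if $2\sqrt{q-1}/q>\tau_*$. Every $q$ close to $2$ is admissible. We shall see that $q=3$ is admissible if and only if $\lambda<\lambda_*\mu$, where
\[
\lambda_*=5+\tfrac13\big(14\sqrt2+8\sqrt5+6\sqrt{10}\big)=23.887\ldots
\]

\begin{theorem}\label{T3}
Let $T^*<\infty$.

\textup{(i)} If $\lambda<\lambda_*\mu$, then \eqref{dens}, and hence \eqref{div}, holds.

\textup{(ii)} For arbitrary viscosities, let $q$ be admissible, $3\le r\le\infty$ and $\frac2s+\frac{3(q-2)}r=q-1$. Then
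\begin{equation}\label{sr}
\sup_{t<T^*}\|\rho\|_\infty+\int_0^{T^*}\|\dv u\|_r^s\,dt=\infty.
\end{equation}
In particular, \eqref{sr} holds for $(s,r)=(2,3)$, and
\begin{equation}\label{p}
\int_0^{T^*}\|\dv u\|_\infty^{p}\,dt=\infty\qquad\text{for } p=\frac2{q-1}<2.
\end{equation}
\end{theorem}

\noindent{\bf Remark 1.1} For Lipschitz initial densities, \eqref{main} implies \eqref{HX} and \eqref{HLX}. It asks nothing of the shear or the vorticity in the bulk $\{\rho\ge\delta\}$ or in the vacuum $\{\rho=0\}$. Suppose that $\Omega$ is bounded and \eqref{div} fails. Then the volume of the layer tends to zero with $\delta$, uniformly in time, and the layer is empty for small $\delta$ if $\inf\rho_0>0$. So the vacuum-free criterion is also a special case.

Theorem \ref{T2} covers, for example, $\rho_0=(1+|x|^2)^{-2}$ and $\rho_0=e^{-\sqrt{1+|x|^2}}$. To our knowledge, \eqref{p} is the first criterion in terms of $\dv u$ alone that allows arbitrary vacuum and arbitrary viscosities. The pair $(2,3)$ in \eqref{sr} lies on the Serrin line $2/s+3/r=2$ for velocity gradients.

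We do not prove \eqref{div} for general vacuum when $\lambda\ge\lambda_*\mu$. That question remains open.

\medskip
\noindent{\bf Remark 1.2} Without vacuum, \eqref{div} is obtained in \cite{HLX2} by coupling the estimates of $\int\rho|u|^4$ and $\|\nabla u\|_2^2$, an idea credited there to Huang and Li. The resulting error is $\|\dv u\|_\infty\|u\|_4^2\|\nabla u\|_2$, and near vacuum $\|u\|_4$ is not controlled by $\int\rho|u|^4$.

The new point here is to estimate $\int\rho w|u|^4$, with a weight $w$ comparable to $\rho$. The error then contains $\int w^2|u|^4$, which matches the functional. The weakened dissipation still controls the convection term, because that term carries a factor $\rho$. For Theorem \ref{T1} the weight is transported by the flow and is constant in the bulk, so its gradient feels only the deformation in the layer. It is cut off from below at the level $(1+\sup\|\nabla u\|_2^2)^{-1/3}$, where the two errors caused by the cut-off can both be absorbed.

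Theorem \ref{T3} also uses Hoff's $L^q$ estimate \cite{Hoff2}, as did \cite{HX}. The better range comes from adding a null Lagrangian to the $L^q$ form of the Lam\'e operator. This device belongs to the elliptic theory of Cialdea and Maz'ya \cite{CM} and Dindo\v s, Li and Pipher \cite{DLP}. We claim no novelty for Lemma \ref{Ldiss}, and prove it in order to exhibit the constant.

\medskip
\noindent{\bf Remark 1.3} In Section 2 we bound $\|\nabla u\|_2$ up to $T^*$, assuming that one of the criteria fails. In Section 3 we deduce the higher bounds and extend the solution, following Hoff \cite{Hoff1} and Sun, Wang and Zhang \cite{SWZ}.

\section{Bounds on the density and the velocity gradient}

Let $T^*<\infty$, and suppose that the conclusion of one of the theorems is false. The letter $C$ denotes constants that may depend on $\Omega$, $T^*$, the data, the fixed parameters and the assumed bounds, but not on the times under consideration. We set
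\[
\dot f=f_t+u\cdot\nabla f,\quad d=\dv u,\quad \alpha=\|d\|_\infty,\quad E=1+\|\nabla u\|_2^2,\quad N=\int\rho|\dot u|^2dx,
\]
\[
B(f,\phi)=\int\big(\mu\nabla f:\nabla\phi+(\lambda+\mu)\dv f\,\dv\phi\big)dx,\qquad (\nabla u)_{ij}=\partial_ju_i.
\]
Conservation of mass and the energy inequality give
\begin{equation}\label{energy}
\sup_{t<T^*}\big(\|\rho\|_1+\|\sqrt\rho\,u\|_2\big)+\int_0^{T^*}E\,dt\le C.
\end{equation}

By \eqref{reg}, the flow $X(t,\cdot)$ of $u$ is a $C^1$ diffeomorphism of $\Omega$ for $t<T^*$. The mass equation gives
\begin{equation}\label{lagr}
e^{-\Lambda}\rho_0(y)\le\rho(X(t,y),t)\le e^{\Lambda}\rho_0(y),\qquad \Lambda=\int_0^{T^*}\alpha\,dt.
\end{equation}
In every case, either $\Lambda<\infty$ or the density is assumed to be bounded. Hence, from now on,
\begin{equation}\label{rho}
\rho\le C,\qquad P^2\le C\rho,\qquad \|P\|_1+\|P\|_\infty\le C.
\end{equation}

We use the following estimates for the Lam\'e system with zero boundary values, collected in \cite[Section 2]{SWZ}. For $1<r<\infty$,
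\begin{equation}\label{ell1}
\|\nabla^2U\|_r\le C\|LU\|_r,\qquad \|\nabla U\|_6\le C\|LU\|_2.
\end{equation}
If $LU=\nabla f$, then
\begin{equation}\label{ell2}
\|\nabla U\|_r\le C\|f\|_r,\qquad
\|\nabla U\|_\infty\le C+C(\|f\|_2+\|f\|_\infty)\log(e+\|\nabla f\|_{r_0}).
\end{equation}
As in \cite{SWZ}, write $u=v+h$, where $v\in D^1_0$ solves $Lv=\nabla P$. Then $Lh=\rho\dot u$. With $H=1+B(h,h)$, the estimates \eqref{rho}--\eqref{ell2} give
\begin{equation}\label{split}
C^{-1}E\le H\le CE,\qquad \|\nabla^2h\|_2^2\le CN,\qquad \|\nabla u\|_6^2\le C(1+N).
\end{equation}

\begin{lemma}\label{LH}
For almost every $t<T^*$,
\begin{equation}\label{H1}
H'+N\le C\int\rho|u|^2|\nabla u|^2dx+CE.
\end{equation}
\end{lemma}

\begin{proof}
Testing $Lh=\rho\dot u$ with $u_t=h_t+v_t$ gives
\[
\tfrac12H'+N=\int\rho\dot u\cdot(u\cdot\nabla u)\,dx-B(h,v_t).
\]
Since $Lv_t=\nabla P_t$ and $P_t=-\dv(Pu)-(\gamma-1)Pd$,
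\[
B(h,v_t)=\int P_t\dv h\,dx=\int Pu\cdot\nabla\dv h\,dx-(\gamma-1)\int Pd\,\dv h\,dx.
\]
By \eqref{energy}, \eqref{rho} and \eqref{split}, this is at most $CN^{1/2}+CE$ in absolute value. Young's inequality gives \eqref{H1}.
\end{proof}

The next lemma absorbs the convection term by means of a weight.

\begin{lemma}\label{Lw}
Let $T<T^*$, and let $w>0$ be Lipschitz on $\Omega\times[0,T]$, with $\rho\le\kappa w$ and $w\le\kappa$. There is $C_1>0$ such that $\F=H+C_1\int\rho w|u|^4dx$ satisfies
\begin{equation}\label{F}
\F'\le C\int\Big(\rho|\dot w||u|^4+w\,d^2|u|^2+\frac{|\nabla w|^2}{w}|u|^4\Big)dx+CE.
\end{equation}
The constants $C_1$ and $C$ depend on $w$ only through $\kappa$.
\end{lemma}

\begin{proof}
Let $Y=\int\rho w|u|^4dx$. We test the momentum equation with $4w|u|^2u\in H^1_0$ and use $\nabla u:\nabla(|u|^2u)\ge|u|^2|\nabla u|^2$:
\begin{align*}
Y'-\int\rho\dot w|u|^4dx
&=-4\mu\int\nabla u:\nabla(w|u|^2u)\,dx-4\int\big((\lambda+\mu)d-P\big)\dv(w|u|^2u)\,dx\\
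&\le-4\mu\int w|u|^2|\nabla u|^2dx+C\int|\nabla w||u|^3(|\nabla u|+P)\,dx\\
&\qquad+C\int w(|d|+P)|u|^2|\nabla u|\,dx\\
&\le-2\mu\int w|u|^2|\nabla u|^2dx+C\int\Big(w(d^2+P^2)|u|^2+\frac{|\nabla w|^2}w|u|^4\Big)dx.
\end{align*}
By \eqref{energy} and \eqref{rho}, $\int wP^2|u|^2dx\le C\kappa$. Multiply by $C_1$ and add \eqref{H1}. Since $\rho\le\kappa w$, the convection term is absorbed for large $C_1$.
\end{proof}

We can now prove the key estimate for Theorem \ref{T1}.

\begin{proposition}\label{P1}
If $\nabla\rho_0\in L^\infty$ and the integral in \eqref{main} is finite for some $\delta>0$, then $\sup_{t<T^*}E<\infty$.
\end{proposition}

\begin{proof}
\emph{Step 1. The weight.} Here $\Lambda<\infty$. Put $\delta'=e^{-\Lambda}\delta$ and define $m$ by
\[
m(X(t,y),t)=\min\{\rho_0(y),\delta'\}.
\]
Then $\dot m=0$. By \eqref{lagr} and the boundedness of $\rho_0$,
\begin{equation}\label{m}
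C^{-1}\rho\le m\le C\rho.
\end{equation}
For almost every $y$, the vector $\zeta(t)=\nabla m(X(t,y),t)$ solves $\zeta'=-(\nabla u)^T\zeta$. Hence
\[
\frac12\frac d{dt}|\zeta|^2=-\zeta\cdot\D(u)\zeta.
\]
We have $\zeta(0)=0$ almost everywhere outside $\{0<\rho_0<\delta'\}$. By \eqref{lagr}, a trajectory issued from this set stays in $\{0<\rho<\delta\}$. Therefore
\begin{equation}\label{gradm}
\sup_{t<T^*}\|\nabla m\|_\infty\le\|\nabla\rho_0\|_\infty\exp\int_0^{T^*}\|\D(u)\|_{L^\infty(\{0<\rho<\delta\})}dt\le C.
\end{equation}
For a constant $\eps\in(0,1]$, to be chosen later, let $w=\max\{m,\eps\}$. Then $\dot w=0$, and Lemma \ref{Lw} applies with $\kappa$ independent of $\eps$. All constants below are independent of $\eps$.

\emph{Step 2. The error terms.} By \eqref{m}, $m^2\le C\rho w$. Thus
\begin{equation}\label{e1}
\int m\,d^2|u|^2dx\le C\alpha\int m|u|^2|\nabla u|\,dx\le C\alpha\Big(\int m^2|u|^4dx+E\Big)\le C\alpha\F.
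\end{equation}
Since $w\le m+\eps$, the rest of $\int w\,d^2|u|^2dx$ is at most
\begin{equation}\label{e2}
\eps\|d\|_3^2\|u\|_6^2\le C\eps\,\alpha^{2/3}E^{5/3}.
\end{equation}
The gradient of $w$ vanishes almost everywhere outside $\{m>\eps\}$. On this set $m^{-2}\le\eps^{-3}m\le C\eps^{-3}\rho$. So \eqref{gradm} and \eqref{energy} give
\begin{equation}\label{e3}
\int\frac{|\nabla w|^2}w|u|^4dx\le C\Big(\int_{\{m>\eps\}}m^{-2}|u|^2dx\Big)^{1/2}\|u\|_6^3\le C\eps^{-3/2}E^{3/2}.
\end{equation}
Inserting \eqref{e1}--\eqref{e3} into \eqref{F}, we find
\begin{equation}\label{F2}
\F'\le C(1+\alpha)\F+C\eps\,\alpha^{2/3}E^{5/3}+C\eps^{-3/2}E^{3/2}.
\end{equation}

\emph{Step 3. The choice of $\eps$.} For $t_0<T<T^*$, put
\[
M=\max_{[t_0,T]}E\in[1,\infty),\qquad \eps=M^{-1/3}.
\]
On $[t_0,T]$ we then have
\[
\eps\,\alpha^{2/3}E^{5/3}\le M\alpha^{2/3}E^{1/3}\le M(\alpha+E),\qquad \eps^{-3/2}E^{3/2}\le ME.
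\]
Apply Gronwall's inequality to \eqref{F2}, and use $E\le C\F$ and $w\le\kappa$. This gives
\[
M\le C_2\Big(E(t_0)+\int\rho|u|^4(x,t_0)\,dx\Big)+C_2M\int_{t_0}^{T^*}(\alpha+E)\,dt,
\]
with $C_2$ independent of $t_0$ and $T$. Since $\alpha+E\in L^1(0,T^*)$, we can fix $t_0$ so that $C_2\int_{t_0}^{T^*}(\alpha+E)\,dt\le\frac12$. Then $M$ is bounded independently of $T$.
\end{proof}

For Theorem \ref{T2} a time-independent weight is enough, because particles travel only a bounded distance.

\begin{proposition}\label{P2}
Under the assumptions of Theorem \ref{T2}, if $\Lambda<\infty$, then $\sup_{t<T^*}E<\infty$.
\end{proposition}

\begin{proof}
We first use an argument of Foias, Guillop\'e and Temam \cite{FGT}. By \eqref{split},
\begin{equation}\label{conv}
\int\rho|u|^2|\nabla u|^2dx\le C\|u\|_6^2\|\nabla u\|_2\|\nabla u\|_6\le CE^{3/2}(1+N)^{1/2}.
\end{equation}
So \eqref{H1} gives $H'+\frac12N\le CH^3$. Dividing by $H^2$ and using \eqref{energy}, we get $\int_0^{T^*}NE^{-2}dt\le C$. By the Gagliardo--Nirenberg and Young inequalities,
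\[
\|u\|_\infty\le C\|u\|_6^{1/2}\|\nabla u\|_6^{1/2}\le CE^{3/4}\Big(\frac{1+N}{E^2}\Big)^{1/4}\le C\Big(E+\frac{1+N}{E^2}\Big).
\]
Hence $\int_0^{T^*}\|u\|_\infty dt\le C$, and $|X(t,y)-y|\le C$. As $\log\rho_0$ is Lipschitz, \eqref{lagr} now yields
\[
C^{-1}\rho_0(x)\le\rho(x,t)\le C\rho_0(x).
\]

Apply Lemma \ref{Lw} with $w=\rho_0(x)$. We have $|\dot w|\le C\|u\|_\infty w$. The estimate \eqref{e1} holds with $w$ in place of $m$, and
\[
\int\frac{|\nabla w|^2}w|u|^4dx\le C\int\rho|u|^4dx\le C\|\rho u\|_2\|u\|_6^3\le CE\F.
\]
Therefore $\F'\le C(\|u\|_\infty+\alpha+E)\F$. The coefficient is integrable on $(0,T^*)$, so Gronwall's inequality applies.
\end{proof}

We turn to Theorem \ref{T3}, and begin with the elliptic inequality; compare \cite{CM} and \cite[Section 5]{DLP}.

\begin{lemma}\label{Ldiss}
If $q$ is admissible, there is $c>0$ such that
\begin{equation}\label{diss}
B(u,|u|^{q-2}u)\ge c\int|u|^{q-2}|\nabla u|^2dx\qquad\text{for all }u\in D^1_0\cap L^\infty.
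\end{equation}
Moreover, $q=3$ is admissible if and only if $\lambda<\lambda_*\mu$.
\end{lemma}

\begin{proof}
Put $z=|u|^{(q-2)/2}u\in D^1_0$, $A=\nabla z$, $\sigma=1-2/q$ and $\tau=\sqrt{1-\sigma^2}=2\sqrt{q-1}/q$. Then $\tau_*<\tau<1$. All integrands below vanish almost everywhere on $\{u=0\}$. Elsewhere, with $e=z/|z|$,
\[
\nabla u=|z|^{-\sigma}(A-\sigma e\otimes A^Te),\qquad
\nabla(|u|^{q-2}u)=|z|^{\sigma}(A+\sigma e\otimes A^Te).
\]
Integration by parts and density show that $\int(\tr A^2-(\tr A)^2)\,dx=0$. So for every $\theta\in\R$ we have $B(u,|u|^{q-2}u)=\mu\int Q\,dx$, where
\[
Q=|A|^2-\sigma^2|A^Te|^2+k\big((\tr A)^2-\sigma^2(e\cdot Ae)^2\big)+\theta\big(\tr A^2-(\tr A)^2\big).
\]
At a given point, choose an orthonormal basis with $e=e_1$, and set $\xi=A_{11}$, $\eta=A_{22}+A_{33}$. Then
\begin{align*}
Q={}&\sum_{j=2,3}\big(\tau^2A_{1j}^2+A_{j1}^2+2\theta A_{1j}A_{j1}\big)+\big(A_{23}^2+A_{32}^2+2\theta A_{23}A_{32}\big)\\
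&+\tfrac{1+\theta}2(A_{22}-A_{33})^2+\tau^2(1+k)\xi^2+2(k-\theta)\xi\eta+\big(k+\tfrac{1-\theta}2\big)\eta^2.
\end{align*}
This form is positive definite if $0<\theta<\tau$ and
\begin{equation}\label{det}
\tau^2(1+k)\big(k+\tfrac{1-\theta}2\big)-(k-\theta)^2>0.
\end{equation}
At $\theta=\tau$, the left side of \eqref{det} equals $\frac12(1+\tau)\psi(\tau)$, where
\[
\psi(\tau)=2k(k+2)\tau-(1+k)\tau^2-2k^2.
\]
The quadratic $\psi$ is strictly concave, its smaller root is $\tau_*$, and $\psi(1)=3k-1\ge0$. Hence $\psi(\tau)>0$, and \eqref{det} holds for $\theta$ slightly less than $\tau$. Thus $Q\ge c|A|^2\ge c|u|^{q-2}|\nabla u|^2$, which proves \eqref{diss}.

Finally, $q=3$ is admissible exactly when $\psi(2\sqrt2/3)>0$, that is,
\[
3k^2-(36+28\sqrt2)k+12+8\sqrt2<0.
\]
The smaller root of this quadratic is less than $\frac13$, and the larger is $\lambda_*+1$.
\end{proof}

\begin{proposition}\label{P3}
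Assume \eqref{rho}. Suppose that $\lambda<\lambda_*\mu$, or that $d\in L^s(0,T^*;L^r)$ with $q,r,s$ as in Theorem \ref{T3}\textup{(ii)}. Then $\sup_{t<T^*}E<\infty$.
\end{proposition}

\begin{proof}
Let $q$ be admissible. Testing the momentum equation with $|u|^{q-2}u$ and using \eqref{diss}, we obtain
\[
\frac1q\frac d{dt}\int\rho|u|^qdx+\frac c2\int|u|^{q-2}|\nabla u|^2dx\le C\int P^2|u|^{q-2}dx\le C\int\rho(1+|u|^2)\,dx\le C.
\]
Sobolev's inequality for $|u|^{q/2}$ then gives
\begin{equation}\label{3q}
\int_0^{T^*}\|u\|_{3q}^q\,dt\le C.
\end{equation}

If $\lambda<\lambda_*\mu$, take $q=3$. By \eqref{split},
\[
\int\rho|u|^2|\nabla u|^2dx\le C\|u\|_9^2\|\nabla u\|_{18/7}^2\le C\|u\|_9^2E^{2/3}(1+N)^{1/3}.
\]
With Young's inequality, \eqref{H1} becomes $H'\le C(1+\|u\|_9^3)H$. So $H$ is bounded, by \eqref{3q}.

In the second case, let $\beta=2/(q+1-3q/r)\in(0,2]$. A direct computation shows that
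\[
\frac\beta r+\frac{2-\beta}2+\frac\beta6+\frac{2-\beta}{3q}=1,\qquad \frac\beta s+\frac{2-\beta}q=1.
\]
The inequalities of H\"older, Sobolev and Young therefore give
\[
\int d^2|u|^2dx\le C\|d\|_r^\beta\|\nabla u\|_2^{2-\beta}\|u\|_6^\beta\|u\|_{3q}^{2-\beta}
\le C\big(\|d\|_r^s+\|u\|_{3q}^q\big)E.
\]
Lemma \ref{Lw} with $w=1$ yields $\F'\le C(1+\|d\|_r^s+\|u\|_{3q}^q)\F$. We conclude by \eqref{3q} and Gronwall's inequality.
\end{proof}

\section{Higher regularity of the density and the velocity}

By Section 2, the failure of any of the criteria leads to
\begin{equation}\label{base}
\sup_{t<T^*}\big(\|\rho\|_\infty+E\big)\le C.
\end{equation}
It remains to show that \eqref{base} allows the solution to be extended. The argument is that of \cite[Sections 4 and 5]{SWZ}. We include it to make clear that it needs only \eqref{phys}.

\begin{lemma}\label{L31}
Under \eqref{base},
\[
\sup_{t<T^*}N+\int_0^{T^*}\|\nabla\dot u\|_2^2\,dt\le C.
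\]
\end{lemma}

\begin{proof}
First, \eqref{H1}, \eqref{conv} and \eqref{base} give $N\in L^1(0,T^*)$. Write the momentum equation as
\[
\rho\dot u_i=\partial_jS_{ij},\qquad S_{ij}=\mu\partial_ju_i+\big((\lambda+\mu)d-P\big)\delta_{ij}.
\]
Following Hoff \cite{Hoff1}, apply $\partial_t+\dv(u\,\cdot)$. We use
\[
\partial_t\partial_jf+\partial_l(u_l\partial_jf)=\partial_j(\dot f+fd)-\partial_l(f\partial_ju_l),
\]
together with $\dot P=-\gamma Pd$ and $(\partial_ju_i)^{\displaystyle\cdot}=\partial_j\dot u_i-\partial_ju_l\,\partial_lu_i$. The result is
\[
(\rho\dot u)_t+\dv(\rho u\otimes\dot u)=L\dot u+\dv R,\qquad |R|\le C\big(|\nabla u|^2+P|\nabla u|\big).
\]
Since $\dot u$ vanishes on $\partial\Omega$, the energy estimate for this equation and \eqref{split} give
\[
N'+\mu\|\nabla\dot u\|_2^2\le C\big(1+\|\nabla u\|_4^4\big)\le C\big(1+\|\nabla u\|_2\|\nabla u\|_6^3\big)\le C(1+N)^2.
\]
By \eqref{reg}, $N$ is bounded near $t=0$. As $N\in L^1(0,T^*)$, Gronwall's inequality proves the lemma.
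\end{proof}

\begin{lemma}\label{L32}
Under \eqref{base},
\[
\sup_{t<T^*}\big(\|\rho\|_{H^1\cap W^{1,r_0}}+\|\nabla^2u\|_2\big)+\int_0^{T^*}\big(\|\nabla u\|_\infty^2+\|\nabla^2u\|_{r_0}^2\big)dt\le C.
\]
\end{lemma}

\begin{proof}
Let $G=1+\|\nabla\dot u\|_2$ and $\phi=\log(e+\|\nabla\rho\|_{r_0})$. By Lemma \ref{L31}, $G\in L^2(0,T^*)$ and $\|\rho\dot u\|_r\le CG$ for $2\le r\le6$. Applying \eqref{ell1} and \eqref{ell2} to $h$ and $v$, we get, for $r\in\{2,r_0\}$,
\begin{equation}\label{grad}
\|\nabla u\|_\infty\le C(G+\phi),\qquad \|\nabla^2u\|_r\le C\big(\|\rho\dot u\|_r+\|\nabla\rho\|_r\big).
\end{equation}
The differentiated mass equation then gives
\[
\frac d{dt}\|\nabla\rho\|_r\le C\|\nabla u\|_\infty\|\nabla\rho\|_r+C\|\nabla^2u\|_r\le C(G+\phi)\big(1+\|\nabla\rho\|_r\big).
\]
For $r=r_0$ this implies $\phi'\le C(G+\phi)$, so $\phi$ is bounded. The case $r=2$ then bounds $\|\nabla\rho\|_2$. The remaining bounds follow from \eqref{grad} and Lemma \ref{L31}.
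\end{proof}

For strong solutions, \eqref{base} and Lemma \ref{L32} contradict \eqref{CCK}.

For classical solutions we have $r_0=6$. Since $u_t=\dot u-u\cdot\nabla u$, Lemmas \ref{L31} and \ref{L32} show that, on $(0,T^*)$,
\begin{gather*}
\rho\in L^\infty(H^1\cap W^{1,6}),\qquad \nabla u\in L^\infty H^1\cap L^2W^{1,6}\cap L^1L^\infty,\\
\sqrt\rho\,u_t\in L^\infty L^2,\qquad \nabla u_t\in L^2L^2.
\end{gather*}
Huang and Xin \cite[Section 3]{HX} prove that a classical solution with these bounds extends beyond $T^*$. That part of their paper does not use $\lambda<7\mu$, which enters only in their Lemma 2.2. This contradicts the maximality of $T^*$.

Theorems \ref{T1} and \ref{T2}, Theorem \ref{T3}(i) and the criterion \eqref{sr} follow. Finally, \eqref{p} is the case $r=\infty$ of \eqref{sr}: since $p\ge1$, a finite integral in \eqref{p} gives $\Lambda<\infty$, and then the density is bounded by \eqref{lagr}. \qed

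\end{document}
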